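\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\End}{End}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the first-order product formula for\\ Berezin--Toeplitz operators on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ioos computed the second coefficient of the product of two Berezin--Toeplitz operators for the spin$^c$ Dirac operator on a compact symplectic manifold with an auxiliary vector bundle. His proof uses the off-diagonal expansion of the Bergman kernel. We derive his formula in one page from the Bochner--Kodaira identity, without integral kernels or microlocal analysis. We also prove that identity and the uniqueness of the coefficient, so the paper is self-contained. The argument bounds the remainder by the $C^2$ norms of the symbols.
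\end{abstract}

\section{Introduction}

\subsection*{Setting and statement}

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$, with a compatible almost complex structure $J$ and the metric $g^{TX}=\omega(\cdot,J\cdot)$. Let $L$ be a Hermitian line bundle with a Hermitian connection of curvature $R^L=-2\pi i\,\omega$. Let $E$ be any Hermitian vector bundle with a Hermitian connection. Put $\Lambda=\Lambda(T^{*(0,1)}X)$ and $E_p=\Lambda\otimes L^p\otimes E$.

We write $(e_\alpha)$ for a local orthonormal frame of $TX$, and $(w_j)$ for one of $T^{(1,0)}X$, with dual frame $(w^j)$. Let $\eps_j$ be exterior multiplication by $\bar w^j$, and let $\iota_j$ be contraction with $\bar w_j$. Clifford multiplication on $\Lambda$ is given by $c(w_j)=\sqrt2\,\eps_j$ and $c(\bar w_j)=-\sqrt2\,\iota_j$.

Give $TX$ the Levi-Civita connection and $\Lambda$ its Clifford connection \cite[\S1.3]{MM07}, and denote all induced connections by $\nabla$. We need only three properties of the Clifford connection: it is Hermitian, it preserves the parity of the degree, and it makes $c$ parallel. The spin$^c$ Dirac operator on $E_p$ is
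\[
D=\sum_\alpha c(e_\alpha)\nabla_{e_\alpha}
 =\sqrt2\sum_j\big(\eps_j\nabla_{\bar w_j}-\iota_j\nabla_{w_j}\big).
\]
It is elliptic and formally self-adjoint, and it exchanges even and odd forms. Let $P$ be the $L^2$-orthogonal projection onto $\ker D$. The Berezin--Toeplitz operator of $f\in C^\infty(X,\End E)$ is $T_f=PfP$. We omit $p$ from the notation for $D$, $P$ and $T_f$.

Ma and Marinescu \cite{MM08} proved that there is an asymptotic expansion in operator norm
\begin{equation}\label{expansion}
T_fT_g\sim\sum_{r\ge0}p^{-r}\,T_{C_r(f,g)}\qquad(p\to\infty).
\end{equation}
The main theorem of Ioos \cite[Theorem 1.1]{Ioos} states that $C_1(f,g)$ equals
\[
\gamma(f,g):=-\frac1{2\pi}\langle\nabla^{1,0}f,\nabla^{0,1}g\rangle
=-\frac1{2\pi}\sum_j(\nabla_{w_j}f)(\nabla_{\bar w_j}g).
\]
We prove it in the following form.

\begin{theorem}
Let $f,g\in C^\infty(X,\End E)$.
\begin{enumerate}
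\item[(a)] There are constants $C$ and $p_0$, independent of $f$ and $g$, such that for all $p\ge p_0$,
\[
\big\|T_fT_g-T_{fg}-p^{-1}T_{\gamma(f,g)}\big\|\le C\,p^{-2}\,|f|_{C^2}\,|g|_{C^2}.
\]
\item[(b)] If $h_0,h_1\in C^\infty(X,\End E)$ and $T_fT_g=T_{h_0}+p^{-1}T_{h_1}+o(p^{-1})$ in operator norm, then $h_0=fg$ and $h_1=\gamma(f,g)$. In particular, in \eqref{expansion},
\[
C_1(f,g)=-\frac1{2\pi}\langle\nabla^{1,0}f,\nabla^{0,1}g\rangle .
\]
\end{enumerate}
\end{theorem}

The expansion \eqref{expansion} serves only to define $C_1$. We do not use it in the proof.

\subsection*{Previous work}

On K\"ahler manifolds with $E=\mathbb C$, the theory goes back to Bordemann, Meinrenken and Schlichenmaier \cite{BMS} and to Schlichenmaier \cite{Sch}. Ma and Marinescu \cite{MM12} computed $C_1$ on K\"ahler manifolds for holomorphic $E$. Charles \cite{Ch1,Ch2} computed it on symplectic manifolds for $E=\mathbb C$, by microlocal methods.

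Ioos's proof of the general case uses the off-diagonal Bergman kernel expansion of Dai, Liu and Ma \cite{DLM}, the kernel calculus of \cite{MM08}, and the formulas of \cite{MM06} for the first two corrections to the model kernel. It then checks, term by term, that these corrections cancel. This computation was adapted to the Bochner Laplacian in \cite{ILMM}. I know of no other proof of the formula in this generality.

There is also an operator approach on K\"ahler manifolds. Hawkins \cite{H1} used the commutator $[D,f]$ and the spectral gap to prove that $T_fT_g-T_{fg}\to0$; see also \cite{H2}. On Riemann surfaces, Adachi, Ishiki, Kanno and Matsumoto \cite[Appendix B]{AIKM} wrote $1-P=DD^{-2}D$ and expanded $D^{-2}$ using the Weitzenb\"ock formula. Adachi, Ishiki and Kanno \cite{AIK} extended these results to K\"ahler manifolds, giving both $C_1$ and $C_2$. Step 1 below is the starting point of this approach.

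For scalar symbols, the remainder in the corresponding commutator formula was controlled for $C^4$ symbols in \cite{BMMP} and for $C^3$ symbols in \cite{CP}. Remainder bounds of optimal regularity on projective spaces are given in \cite{ARS}.

\subsection*{What is new}

The new contribution is the proof in Section 3, which works for every compatible $J$ and every $E$. I have also not found the $C^2$ bound (a) in the literature in this generality. Lemmas 1 and 2 are known, and we prove them for completeness.

When $J$ is not integrable, $\nabla$ and $D^2$ need not preserve the degree $N$ of forms, and $\ker D$ need not lie in degree $0$. One observation deals with all the resulting error terms: $D^2-4\pi pN$ is a bounded \emph{sesquilinear form}, uniformly in $p$, for the norm that counts only $(0,1)$-derivatives. So none of these terms has to be computed. The only analytic theorem we use is the Hodge decomposition for the elliptic operator $D$ at fixed $p$.

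\section{The Bochner--Kodaira identity}

All sections below are smooth. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $C$ for constants that depend only on the geometric data. Let $N$ be multiplication by $q$ on forms of degree $q$. Let $\nb$ be the $(0,1)$-part of the connection on $E_p$, so that $|\nb u|^2=\sum_j|\nabla_{\bar w_j}u|^2$. Put
\[
\lambda=4\pi p .
\]
The next lemma is a form of the Lichnerowicz formula; compare \cite{MM02}.

\begin{lemma}\label{BK}
There is a section $R$ of $\End(\Lambda\otimes E)$, independent of $p$, such that
\[
D^2=\lambda N+H,\qquad\text{where}\quad H=2\,\nb^*\nb+R .
\]
\end{lemma}

\begin{proof}
Write $\nabla^2_{v,v'}=\nabla_v\nabla_{v'}-\nabla_{\nabla_vv'}$. This is tensorial in $v,v'$, and $\nabla^2_{v,v'}-\nabla^2_{v',v}=F(v,v')$, where $F=pR^L+R^{\Lambda\otimes E}$ is the curvature of $E_p$. Since $c$ is parallel, $D^2=\sum_{\alpha,\beta} c(e_\alpha)c(e_\beta)\nabla^2_{e_\alpha,e_\beta}$. Abbreviate $w_j,\bar w_j$ to $j,\bar j$ in subscripts. Using $\iota_k\eps_j=\delta_{jk}-\eps_j\iota_k$, we get
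\begin{align*}
\tfrac12D^2
&=\sum_{j,k}\big(\eps_j\eps_k\nabla^2_{\bar j,\bar k}+\iota_j\iota_k\nabla^2_{j,k}
 -\eps_j\iota_k\nabla^2_{\bar j,k}-\iota_k\eps_j\nabla^2_{k,\bar j}\big)\\
&=-\sum_j\nabla^2_{j,\bar j}
 +\sum_{j,k}\big(\eps_j\iota_kF_{k\bar j}+\tfrac12\eps_j\eps_kF_{\bar j\bar k}+\tfrac12\iota_j\iota_kF_{jk}\big).
\end{align*}
We have $R^L_{k\bar j}=2\pi\delta_{jk}$ and $R^L_{jk}=R^L_{\bar j\bar k}=0$, and $\sum_j\eps_j\iota_j=N$. So the last sum is $2\pi pN$ plus an endomorphism independent of $p$.

For the first sum, recall that $(\nb u)(v)=\frac12\nabla_{v+iJv}u$ and that $\nabla^*$ is minus the trace of the covariant derivative. Hence
\[
\nb^*\nb=\nabla^*\nb=-\sum_j\nabla^2_{j,\bar j}-\frac i2\nabla_V,
\qquad V=\sum_\alpha(\nabla_{e_\alpha}J)e_\alpha .
\]
The vector field $V$ is the metric dual of $-d^*\omega$. It vanishes because $*\omega=\omega^{n-1}/(n-1)!$ is closed.
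\end{proof}

Define
\[
\|u\|_+^2=\|u\|^2+\|\nb u\|^2 .
\]
By the Cauchy--Schwarz inequality, for all sections $u,v$,
\begin{equation}\label{form}
|(Hu,v)|\le C\,\|u\|_+\|v\|_+ .
\end{equation}
Lemma \ref{BK} also gives $\|Du\|^2\ge\lambda(Nu,u)+2\|\nb u\|^2-C\|u\|^2$, which we use in two ways.

First, if $s\in\ker D$, then $\|\nb s\|\le C\|s\|$. Let $B$ be a section of $\End(E_p)=\End(\Lambda\otimes E)$, a bundle whose connection does not depend on $p$. The Leibniz rule $\nb(Bs)=(\nb B)s+B\nb s$ gives
\begin{equation}\label{kernel}
\|Bs\|_+\le C\,|B|_{C^1}\|s\|\qquad(s\in\ker D).
\end{equation}

Second, $N\ge1$ on odd forms. So there is $p_0$ such that, for $p\ge p_0$,
\begin{equation}\label{odd}
\|Du\|^2\ge\|u\|_+^2+p\,\|u\|^2\qquad(u\text{ odd}).
\end{equation}
This is essentially the spectral gap estimate of \cite{MM02}. From now on $p\ge p_0$. By \eqref{odd}, $\ker D$ consists of even forms. By the Hodge decomposition $C^\infty(X,E_p)=\ker D\oplus D\,C^\infty(X,E_p)$,
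\begin{equation}\label{hodge}
\text{for every even $v$ there is an odd $u$ with }(1-P)v=Du .
\end{equation}

\section{Proof of (a)}

Let $\Pi$ be the projection of $\Lambda$ onto degree $0$. Let $K$ act by $0$ in degree $0$ and by $1/q$ in degree $q>0$, so that $KN=NK=1-\Pi$. Both $\Pi$ and $K$ are smooth, self-adjoint and independent of $p$. They need not be parallel.

By bilinearity we may assume $|f|_{C^2},|g|_{C^2}\le1$. Write $\gamma=\gamma(f,g)$. For any section $h$ of $\End E$,
\begin{equation}\label{comm}
[D,h]=\sqrt2\sum_j\big(\eps_j\,(\nabla_{\bar w_j}h)-\iota_j\,(\nabla_{w_j}h)\big).
\end{equation}
Thus $a=[D,f]$ and $b=[D,g]$ are parity-reversing sections of $\End(\Lambda\otimes E)$, with $C^1$ norms at most $C$.

Fix unit vectors $s,t\in\ker D$. The operator in (a) vanishes on $(\ker D)^\perp$ and takes values in $\ker D$, so it suffices to prove
\begin{equation}\label{goal}
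\big((T_fT_g-T_{fg})s,t\big)=p^{-1}(\gamma s,t)+O(p^{-2}).
\end{equation}
All implied constants in this section are independent of $p,f,g,s,t$.

\medskip\noindent\textbf{Step 1: an exact formula.}
By \eqref{hodge}, $(1-P)gs=Du$ for some odd $u$. Applying $D$ and using $Ds=0$ gives
\begin{equation}\label{eqn}
(\lambda N+H)u=D^2u=bs .
\end{equation}
Since $-fD=a-Df$ and $Dt=0$,
\begin{equation}\label{step1}
\big((T_fT_g-T_{fg})s,t\big)=-\big(f(1-P)gs,t\big)=-(fDu,t)=(au,t).
\end{equation}

\medskip\noindent\textbf{Step 2: $H$ can be dropped from \eqref{eqn}.}
Put $u_0=\lambda^{-1}Kbs$ and $r=u-u_0$. The forms $bs$, $u_0$ and $r$ are odd, and $K$ inverts $N$ on odd forms. So $\lambda Nu_0=bs$, and \eqref{eqn} can be rewritten in two ways:
\[
D^2r=-Hu_0,\qquad r=-\lambda^{-1}KHu .
\]
The first equation, with \eqref{odd} and \eqref{form}, gives
\[
\|r\|_+^2\le\|Dr\|^2=-(Hu_0,r)\le C\,\|u_0\|_+\|r\|_+ .
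\]
Hence $\|u\|_+\le\|u_0\|_++\|r\|_+\le C\|u_0\|_+$, which is $O(p^{-1})$ by \eqref{kernel}. The second equation, with \eqref{form} and \eqref{kernel}, now gives
\[
|(ar,t)|=\lambda^{-1}|(Hu,Ka^*t)|\le C\lambda^{-1}\|u\|_+\|Ka^*t\|_+=O(p^{-2}).
\]
Therefore
\begin{equation}\label{step2}
(au,t)=\lambda^{-1}(aKb\,s,t)+O(p^{-2}).
\end{equation}

\medskip\noindent\textbf{Step 3: only the degree $0$ block of $aKb$ matters.}
We have $\iota_k\Pi=0$, $\Pi\eps_j=0$ and $\Pi\iota_jK\eps_k\Pi=\delta_{jk}\Pi$. So \eqref{comm} gives
\[
\Pi\,aKb\,\Pi=-2\sum_j(\nabla_{w_j}f)(\nabla_{\bar w_j}g)\,\Pi=4\pi\gamma\,\Pi .
\]
Put $A=aKb-4\pi\gamma$. Then $|A|_{C^1}\le C$ and $\Pi A\Pi=0$, so $A=(1-\Pi)A+\Pi A(1-\Pi)$.

Applying $K$ to $(\lambda N+H)s=D^2s=0$ gives $(1-\Pi)s=-\lambda^{-1}KHs$, and the same holds for $t$. Hence
\begin{equation}\label{step3}
\begin{aligned}
(As,t)&=\big(As,(1-\Pi)t\big)+\big((1-\Pi)s,A^*\Pi t\big)\\
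&=-\lambda^{-1}(KAs,Ht)-\lambda^{-1}(Hs,KA^*\Pi t)=O(p^{-1}),
\end{aligned}
\end{equation}
again by \eqref{form} and \eqref{kernel}.

Since $\lambda^{-1}aKb=p^{-1}\gamma+\lambda^{-1}A$, equations \eqref{step1}, \eqref{step2} and \eqref{step3} give \eqref{goal}. This proves (a). \qed

\section{Proof of (b)}

It remains to see that a Toeplitz family determines its symbol. This is a weak form of the known limit $\|T_h\|\to\sup|h|$ \cite{BMS,MM08}. We use the usual Gaussian test sections; compare \cite{BMMP}.

\begin{lemma}\label{unique}
If $h\in C^\infty(X,\End E)$ and $\|T_h\|\to0$ as $p\to\infty$, then $h=0$.
\end{lemma}

\begin{proof}
Fix $x\in X$. Choose Darboux coordinates $z$ on a ball centred at $x$, such that $\omega=\frac i2\sum dz_j\wedge d\bar z_j$ and $J$ is the standard complex structure at $z=0$. Then $(dz_j)^{0,1}=O(|z|)$, and the volume form is Lebesgue measure. By the Poincar\'e lemma, $L$ has a unit frame $e$ on the ball with connection form $\frac\pi2\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$. The section $\sigma=\exp(-\pi|z|^2/2)\,e$ satisfies $\nabla\sigma=-\pi\sum\bar z_j\,dz_j\otimes\sigma$, so $|\nb\sigma|=O(|z|^2)\,|\sigma|$.

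For a section $\xi$ of $E$ with compact support in the ball, let $v_\xi=p^{n/2}\sigma^{\otimes p}\otimes\xi$, a section of $E_p$ of degree $0$. Pointwise,
\[
|v_\xi|^2=p^ne^{-\pi p|z|^2}|\xi|^2,\qquad
|\nb v_\xi|^2\le C_\xi\,p^n(1+p|z|^2)^2e^{-\pi p|z|^2}.
\]
Integrating gives $\|v_\xi\|\to|\xi(x)|$ and $\|v_\xi\|_+=O(1)$. Since $Nv_\xi=0$, Lemma \ref{BK} and \eqref{form} give $\|Dv_\xi\|^2=(Hv_\xi,v_\xi)=O(1)$.

Write $(1-P)v_\xi=Du$ with $u$ odd. By \eqref{odd},
\[
\|Du\|^2=(v_\xi,Du)=(Dv_\xi,u)\le p^{-1/2}\|Dv_\xi\|\,\|Du\| .
\]
So $\|(1-P)v_\xi\|\to0$ for every $\xi$. As $hv_\xi=v_{h\xi}$, the difference
\[
T_hv_\xi-v_{h\xi}=-Ph(1-P)v_\xi-(1-P)v_{h\xi}
\]
tends to $0$ in norm. Hence $|h(x)\xi(x)|=\lim\|T_hv_\xi\|=0$. Since $x$ and $\xi(x)$ are arbitrary, $h=0$.
\end{proof}

Now let $h_0,h_1$ be as in (b). Comparing with (a) gives
\[
T_{h_0-fg}+p^{-1}T_{h_1-\gamma(f,g)}=o(p^{-1}).
\]
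Since $\|T_h\|\le\sup|h|$ for every $h$, we get $\|T_{h_0-fg}\|\to0$, so $h_0=fg$ by Lemma \ref{unique}. Multiplying by $p$ then gives $\|T_{h_1-\gamma(f,g)}\|\to0$, so $h_1=\gamma(f,g)$. \qed

\begin{thebibliography}{99}\small

\bibitem{AIK} H.~Adachi, G.~Ishiki and S.~Kanno, \emph{Vector bundles on fuzzy K\"ahler manifolds}, arXiv:2210.01397.

\bibitem{AIKM} H.~Adachi, G.~Ishiki, S.~Kanno and T.~Matsumoto, \emph{Laplacians on fuzzy Riemann surfaces}, arXiv:2103.09967.

\bibitem{ARS} T.~Aschieri, B.~Ruba and J.~P.~Solovej, \emph{Optimal remainder estimates in the quantization of complex projective spaces}, arXiv:2508.19968.

\bibitem{BMMP} T.~Barron, X.~Ma, G.~Marinescu and M.~Pinsonnault, \emph{Semi-classical properties of Berezin--Toeplitz operators with $C^k$-symbol}, J. Math. Phys. \textbf{55} (2014), 042108.

\bibitem{BMS} M.~Bordemann, E.~Meinrenken and M.~Schlichenmaier, \emph{Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. \textbf{165} (1994), 281--296.

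\bibitem{Ch1} L.~Charles, \emph{Quantization of compact symplectic manifolds}, J. Geom. Anal. \textbf{26} (2016), 2664--2710.

\bibitem{Ch2} L.~Charles, \emph{Subprincipal symbol for Toeplitz operators}, Lett. Math. Phys. \textbf{106} (2016), 1673--1694.

\bibitem{CP} L.~Charles and L.~Polterovich, \emph{Sharp correspondence principle and quantum measurements}, St. Petersburg Math. J. \textbf{29} (2018), 177--207.

\bibitem{DLM} X.~Dai, K.~Liu and X.~Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem{H1} E.~Hawkins, \emph{Geometric quantization of vector bundles}, arXiv:math/9808116.

\bibitem{H2} E.~Hawkins, \emph{Quantization of multiply connected manifolds}, arXiv:math/0304246.

\bibitem{Ioos} L.~Ioos, \emph{On the composition of Berezin--Toeplitz operators on symplectic manifolds}, arXiv:1703.05688.

\bibitem{ILMM} L.~Ioos, W.~Lu, X.~Ma and G.~Marinescu, \emph{Berezin--Toeplitz quantization for eigenstates of the Bochner-Laplacian on symplectic manifolds}, arXiv:1703.06420.

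\bibitem{MM02} X.~Ma and G.~Marinescu, \emph{The spin$^c$ Dirac operator on high tensor powers of a line bundle}, Math. Z. \textbf{240} (2002), 651--664.

\bibitem{MM06} X.~Ma and G.~Marinescu, \emph{The first coefficients of the asymptotic expansion of the Bergman kernel of the spin$^c$ Dirac operator}, Internat. J. Math. \textbf{17} (2006), 737--759.

\bibitem{MM07} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse Inequalities and Bergman Kernels}, Progress in Mathematics 254, Birkh\"auser, 2007.

\bibitem{MM08} X.~Ma and G.~Marinescu, \emph{Toeplitz operators on symplectic manifolds}, J. Geom. Anal. \textbf{18} (2008), 565--611.

\bibitem{MM12} X.~Ma and G.~Marinescu, \emph{Berezin--Toeplitz quantization on K\"ahler manifolds}, J. Reine Angew. Math. \textbf{662} (2012), 1--56.

\bibitem{Sch} M.~Schlichenmaier, \emph{Deformation quantization of compact K\"ahler manifolds by Berezin--Toeplitz quantization}, Conf\'erence Mosh\'e Flato 1999, Vol.~II, Math. Phys. Stud. 22, Kluwer, 2000, 289--306.

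\end{thebibliography}
\end{document}
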